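# A short proof of Gordienko's theorem on the growth of polynomial $H$-identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordienko determined, up to polynomial factors, the $H$-codimensions of a finite dimensional algebra whose $H$-simple components satisfy a condition called Property (\*). We give a short proof of this theorem, valid over any field. It uses no cocharacters and no Wedderburn–Mal'cev decomposition: both bounds come from direct counts. Separately, we show that Property (\*) is automatic for Hopf algebra actions over an algebraically closed field of characteristic 0. This extends Gordienko's application to iterated Ore extensions to all Hopf algebras, and proves Bahturin's form of Amitsur's conjecture for finite dimensional associative module algebras.

## 1. Introduction

### Definitions

Let $H$ be a unital associative algebra over a field $F$. Let $A$ be a finite dimensional associative algebra, not necessarily unital. A *generalized $H$-action* on $A$ is a left $H$-module structure such that for each $h\in H$ there are finitely many $h_j',h_j'',h_j''',h_j''''\in H$ with
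$$h(ab)=\sum_j\big((h_j'a)(h_j''b)+(h_j'''b)(h_j''''a)\big)\qquad(a,b\in A).\tag{1}$$

A *multilinear $H$-polynomial* is a linear combination of monomials $(h_1x_{\sigma(1)})\cdots(h_nx_{\sigma(n)})$, where $h_i\in H$ and $\sigma\in S_n$. Let $V_n(A)$ be the space of maps $A^n\to A$ that these polynomials define. The $n$th *$H$-codimension* is $c_n^H(A)=\dim V_n(A)$. By (1), if $f\in V_n(A)$ and $h\in H$, then $hf\in V_n(A)$.

"Invariant" always means $H$-invariant. We write $J^H(A)$ for the largest nilpotent invariant ideal of $A$. An algebra $B$ is *$H$-simple* if $B^2\neq0$ and its only invariant ideals are $0$ and $B$.

An algebra $B$ of dimension $\ell$ has **Property (\*)** if it is unital and there is a number $s$ with the following property. For every even $m\ge2$, there is a multilinear $H$-polynomial $f(X_1,\dots,X_m;Z)$ that is nonzero on $B$, is alternating in each of the $\ell$-tuples of variables $X_j$, and has $|Z|\le s$. Here "alternating" means that $f$ vanishes when two variables of the tuple coincide.

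### Results

**Theorem 1.** *Let $A$ be a finite dimensional non-nilpotent algebra with a generalized $H$-action, over any field. Let $J=J^H(A)$, let $J^p=0$, and let $\pi\colon A\to A/J$ be the quotient map. Suppose that $A/J=B_1\oplus\dots\oplus B_q$ is a direct sum of invariant ideals that are $H$-simple and have Property* (\*). *Put $I_i=(\pi^{-1}(B_i))^p$ and*
$$d=\max\{\dim B_{i_1}+\dots+\dim B_{i_r}\ :\ i_1,\dots,i_r\text{ distinct},\ I_{i_1}\cdots I_{i_r}\ne0\}.$$
*Then there are $C_1,C_2>0$ such that*
$$C_1\,n^{-(d^2-1)/2}\,d^n\le c_n^H(A)\le C_2\,n^{p-1}d^n\qquad\text{for all }n\ge1 .$$

Over an algebraically closed field of characteristic 0, and with unspecified powers of $n$, this is the main theorem of Gordienko [G3, Theorem 7.1]. His formula for $d$ is written differently; §2.3 checks that it gives the same number.

**Theorem 2.** *Let $H$ be any Hopf algebra over a field $F$ of characteristic $0$.*

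*(a) If $F$ is algebraically closed, every finite dimensional $H$-simple $H$-module algebra has Property* (\*).

*(b) For every finite dimensional non-nilpotent $H$-module algebra $A$, the bounds of Theorem 1 hold for some integers $d,p\ge1$. In particular, $\lim_n c_n^H(A)^{1/n}$ exists and is an integer.*

### Previous work

Giambruno and Zaicev [GZ] proved Amitsur's conjecture that the ordinary codimensions of a PI-algebra have an integer exponent. Generalized actions go back to Berele [B]. The last assertion of Theorem 2(b) is Bahturin's conjecture [G3, Conjecture 1.2]. The main known cases are:

- $H$ is finite dimensional and semisimple [G1]; Karasik [K] extended this case to all PI-algebras.
- The Jacobson radical of $A$ is invariant [G2, G3].
- $H$ is constructed by iterated Ore extensions of a finite dimensional semisimple Hopf algebra by skew-primitive elements [G3].

For $H$-simple algebras, the limit was known to exist as a real number [G4]. I know of no earlier proof of the general conjecture.

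The only earlier proof of Gordienko's theorem that I know is his own. It starts with a weak Wedderburn–Mal'cev theorem. Its upper bound, taken from [G2], uses cocharacters and a polynomial bound on colengths. Its lower bound constructs a polynomial alternating across several components, trims it to degree $n$, and then applies a cocharacter argument from [G1].

### What is new

The proof of Theorem 1 is contained in §2 and removes each of those steps.

- One idempotent for each component replaces the weak Wedderburn–Mal'cev theorem.
- The upper bound counts tuples of basis elements.
- The lower bound exhibits one function, a product of determinants, and counts linearly independent permutations of it. No alternation across components and no trimming are needed.

The only outside facts used are the lifting of idempotents, the hook formula for a rectangle, and Stirling's formula. Three ingredients are borrowed ideas, proved here in full. The restriction on nonzero evaluations in §2.1 is as in [GZ, G2]. Choosing a product as deep in the radical as possible is as in [G2, G3]. The leading-term argument is the classical one for standard polytabloids [S].

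Section 3 proves Theorem 2 and is not needed for Theorem 1. It replaces the structure theory of Ore extension actions in [G3] with one semistability argument.

## 2. Proof of Theorem 1

Since $J$ is nilpotent, the identity of $B_i$ lifts to an idempotent $e_i\in A$. Then $\pi^{-1}(B_i)=Ae_iA+J$. The $p$th power of this ideal lies in $Ae_iA$ and contains $e_i$, so
$$I_i=Ae_iA,\qquad \pi(I_i)=B_i .$$
By (1), powers of an invariant ideal are invariant, so $I_i$ is invariant. Since $A$ is not nilpotent, $q\ge1$, $d\ge1$, and $c_n^H(A)\ge1$ for all $n$.

### 2.1. The upper bound

Choose a basis of $A$ consisting of a basis of $J$ and sets $\mathcal B_i\subset I_i$ lifting bases of the $B_i$. An element of $V_n(A)$ is determined by its values on $n$-tuples of basis elements.

Suppose that some monomial is nonzero on such a tuple. Since $J$ is an invariant ideal, fewer than $p$ entries lie in $J$. Since the $I_i$ are invariant ideals, the value lies in $I_{i_1}\cdots I_{i_r}$, where $\mathcal B_{i_1},\dots,\mathcal B_{i_r}$ are the distinct sets met by the tuple, suitably ordered. So these sets have at most $d$ elements in total. Counting such tuples gives
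$$c_n^H(A)\le \dim A\cdot 2^q\sum_{j<p}\binom nj(\dim A)^j\,d^{\,n-j}\le C_2\,n^{p-1}d^n .$$

### 2.2. The lower bound

Renumber the components so that $I_1\cdots I_r\neq0$ and $d=\ell_1+\dots+\ell_r$, where $\ell_i=\dim B_i$.

**Step 1: a product that ignores the radical.** Put $J^0=A$. Since $I_1\cdots I_r\ne0$, there is a nonzero product $e_1u_1\cdots e_ru_r$ with $u_i\in J^{t_i}$ and $0\le t_i<p$. Choose one with $\sum t_i$ maximal, and set
$$\Phi(y_1,\dots,y_r)=e_1y_1u_1\;e_2y_2u_2\cdots e_ry_ru_r .$$
We always have $y_iu_i\in J^{t_i}$. If some $y_i\in J$, then $y_iu_i\in J^{t_i+1}$, and $\Phi$ vanishes by maximality. So $\Phi$ induces a multilinear map $(A/J)^r\to A$, and
$$\Phi(1_{B_1},\dots,1_{B_r})\ne0.$$

**Step 2: a product of determinants.** List bases of $B_1,\dots,B_r$ consecutively. Let $\xi_1,\dots,\xi_d$ be the corresponding coordinate functions on $A/J$, taken to be zero on the other components. We also regard them as functions on $A$.

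Cut a $d$-tuple $X=(x_1,\dots,x_d)$ into consecutive blocks $X^1,\dots,X^r$ of lengths $\ell_1,\dots,\ell_r$. Put
$$\Delta_i(X^i)=\det\big(\xi_\alpha(x_\beta)\big)_{\alpha,\beta\text{ in the }i\text{th block}},\qquad \Delta(X)=\Delta_1(X^1)\cdots\Delta_r(X^r).$$

Let $m\geq 2$ be even, and let $X_1,\dots,X_m$ be disjoint $d$-tuples of variables. Property (\*) gives polynomials $f_i(X_1^i,\dots,X_m^i;Z_i)$ with $|Z_i|\le s_i$, where $s_i$ does not depend on $m$. An alternating $\ell_i$-linear map on $B_i$ is the determinant times a fixed vector. So, after giving $Z_i$ suitable values in $B_i$, we have on $B_i$
$$f_i=\Delta_i(X_1^i)\cdots\Delta_i(X_m^i)\,b_i,\qquad 0\ne b_i\in B_i .$$
For arbitrary arguments in $A/J$, the same formula gives the $B_i$-component of $f_i$, because the projection onto $B_i$ respects products and the action.

By (1) and unitality, $B_i(Hb_i)B_i$ is a nonzero invariant ideal of $B_i$, so it contains $1_{B_i}$. By Step 1 and multilinearity, there are $v_i,v_i'\in B_i$ and $h_i\in H$ such that
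$$w=\Phi\big(v_1(h_1b_1)v_1',\dots,v_r(h_rb_r)v_r'\big)\neq0.$$
Lift $v_i$, $v_i'$ and the values of $Z_i$ to $A$. Then, for all $X_1,\dots,X_m\in A^d$,
$$\Phi\big(v_1(h_1f_1)v_1',\dots,v_r(h_rf_r)v_r'\big)=\Delta(X_1)\cdots\Delta(X_m)\,w.\tag{2}$$

The left side is a multilinear $H$-polynomial function in which $md$ variables are free and the others have fixed values. The fixed values are $e_i,u_i,v_i,v_i'$ and those of $Z_i$, so there are at most $s_0=\sum_i(s_i+4)$ of them. We can increase their number at will by repeating the initial factor $e_1$.

Hence, for every $n\ge md+s_0$, the function (2) lies in the image of $V_n(A)$ under a linear map that assigns fixed values to the last $n-md$ variables. This image is stable under permutations of the $md$ free variables. Therefore $c_n^H(A)$ is at least the dimension of the span of all permutations of $\Delta(X_1)\cdots\Delta(X_m)$.

**Step 3: counting.** Let $T$ be a standard tableau with $d$ rows and $m$ columns, that is, an array of $1,\dots,md$ with increasing rows and columns. It gives the permuted function
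$$\Delta_T=\prod_{j=1}^m\Delta(x_{T(1,j)},\dots,x_{T(d,j)}).$$
Expand $\Delta_T$ in the linearly independent functions $\xi_{\alpha_1}(x_1)\cdots\xi_{\alpha_{md}}(x_{md})$, and order these lexicographically by $(\alpha_1,\dots,\alpha_{md})$.

In every term, the indices $\alpha_k$ with $k$ in a given column form a permutation of $1,\dots,d$. Since columns increase, the least term is the product of the diagonal entries of the determinants. In this term, $\alpha_k$ is the number of the row containing $k$. Since rows increase, this term determines $T$. So the $\Delta_T$ are linearly independent.

By the hook formula [S] and Stirling's formula,
$$c_n^H(A)\ \ge\ \#\{T\}=(md)!\prod_{j=0}^{d-1}\frac{j!}{(m+j)!}\ \ge\ C\,m^{-(d^2-1)/2}\,d^{\,md},$$
where $C>0$ depends only on $d$. For large $n$, take the largest even $m$ with $md+s_0\le n$. Then $n-md<s_0+2d$, which gives the lower bound. The finitely many remaining $n$ are covered by $c_n^H(A)\ge1$. ∎

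### 2.3. Agreement with Gordienko's formula

In [G3], one takes a semisimple subalgebra $B_0$ complementary to the Jacobson radical of $A/J$. One then takes a linear section $\varkappa$ of $\pi$ with $\varkappa(ab)=\varkappa(a)\varkappa(b)$ whenever $a$ or $b$ lies in $B_0$. The number $d$ is defined there by the condition
$$(H\varkappa(B_{i_1}))A^+\cdots A^+(H\varkappa(B_{i_r}))\ne0,\qquad A^+=A+F\cdot1,\tag{3}$$
in place of $I_{i_1}\cdots I_{i_r}\ne0$.

The central idempotent $1_{B_i}$ is congruent modulo the Jacobson radical to an idempotent of $B_0$. Commuting idempotents with nilpotent difference are equal, so $1_{B_i}\in B_0$. We may therefore take $e_i=\varkappa(1_{B_i})$. Then $\varkappa(B_i)=e_i\varkappa(B_i)\subseteq I_i$, and so
$$e_i\in H\varkappa(B_i)\subseteq I_i=Ae_iA .$$
Thus $H\varkappa(B_i)$ generates the ideal $I_i$, and (3) is equivalent to $I_{i_1}\cdots I_{i_r}\neq0$.

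## 3. Proof of Theorem 2

Now $H$ is a Hopf algebra with antipode $S$, not assumed bijective. An *$H$-module algebra* satisfies $h(ab)=(h_{(1)}a)(h_{(2)}b)$, in Sweedler's notation. All module algebras and modules below are finite dimensional.

We use three classical results, stated for an algebraically closed field of characteristic 0.

- **Hilbert–Mumford criterion** [MFK]. Let $W$ be a rational representation of a reductive group $G$. If all homogeneous invariants of positive degree vanish at $w\in W$, then $\lim_{z\to0}\lambda(z)w=0$ for some one-parameter subgroup $\lambda$ of $G$.
- **Invariants of matrices** [P]. The polynomial invariants of tuples of matrices under simultaneous conjugation are generated by the traces of products of the matrices.
- **Irreducibility of Specht modules** [S]. Let $X_1,\dots,X_t$ be $\ell$-tuples of vector variables in $F^\ell$. The permutations of $\det(X_1)\cdots\det(X_t)$ span an irreducible $S_{t\ell}$-module, the Specht module of shape $(t^\ell)$.

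### 3.1. Freeness

The results and the method of this subsection are due to Skryabin [Sk1, Sk2] and Skryabin–Van Oystaeyen [SV]. We include proofs because they are short in finite dimension.

Let $B$ be a unital $H$-module algebra. An *equivariant module* is a right $B$-module $M$ with a left $H$-action satisfying $h(xb)=(h_{(1)}x)(h_{(2)}b)$. For an ideal $P$ of $B$, the set $P_H=\{b: Hb\subseteq P\}$ is an invariant ideal contained in $P$.

**Lemma 3.** *For every equivariant module $M$, there are a maximal ideal $P$, integers $t\ge1$ and $r\ge0$, and a surjection of $B$-modules $B^{\oplus r}\to M^{\oplus t}$ whose kernel lies in $P_H^{\oplus r}$.*

*Proof.* Choose a maximal ideal $P$ maximizing $r=\dim(M/MP)/\dim(B/P)$. Replacing $M$ by some $M^{\oplus t}$, we may assume that $r$ is an integer. For each maximal ideal $P'$, the module $M/MP'$ is then a quotient of $(B/P')^{\oplus r}$. By Nakayama's lemma, $M$ has $r$ generators $x_1,\dots,x_r$.

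For a finite dimensional subcoalgebra $C\subseteq H$, define
$$\theta\colon\operatorname{Hom}(C,B)^{\oplus r}\to\operatorname{Hom}(C,M),\qquad \theta(\phi)(c)=\sum_i(c_{(1)}x_i)\,\phi_i(c_{(2)}).$$
This map is onto. Indeed, given $\psi$, choose linear maps $\beta_i\colon C\to B$ with $\sum_ix_i\beta_i(c)=S(c_{(1)})\psi(c_{(2)})$, and put $\phi_i(c)=c_{(1)}\beta_i(c_{(2)})$. Then
$$\theta(\phi)(c)=c_{(1)}S(c_{(2)})\psi(c_{(3)})=\psi(c).$$
The induced surjection $\operatorname{Hom}(C,B/P)^{\oplus r}\to\operatorname{Hom}(C,M/MP)$ is between spaces of equal dimension, so it is injective.

If $\sum x_ib_i=0$, the maps $\phi_i(c)=cb_i$ satisfy $\theta(\phi)=0$. Hence $Cb_i\subseteq P$. Since $H$ is the union of its finite dimensional subcoalgebras, $b_i\in P_H$. ∎

**Corollary 4.** *(a) If $B$ is unital and $H$-simple and $M$ is equivariant, then $M^{\oplus t}$ is free for some $t\ge1$.*

*(b) An $H$-module algebra $B$ with $J^H(B)=0$ is a direct sum of invariant ideals that are unital and $H$-simple.*

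*Proof.* In (a) we have $P_H=0$, so Lemma 3 applies directly.

For (b), first let $B$ be unital. Apply Lemma 3 to a minimal nonzero invariant ideal $M$. Then $(M/MP)^{\oplus t}\cong(B/P)^{\oplus r}\ne0$. Since $M^2=M$, it follows that $M\not\subseteq P$. Hence $M\cap P_H=0$ by minimality. Also $M/MP$ maps onto $B/P$, so $r\ge t$. The lemma now gives $\dim M\ge\dim(B/P_H)$, so $B=M\oplus P_H$. The summand $M$ is unital and $H$-simple, and we continue with $P_H$ by induction.

In general, adjoin an identity with $h1=\varepsilon(h)1$. The enlarged algebra still has no nonzero nilpotent invariant ideal, so it decomposes as above. Its invariant ideal $B$ is the sum of some of the summands. ∎

### 3.2. Semistability

Let $F$ be algebraically closed of characteristic 0, and let $B$ be $H$-simple of dimension $\ell$. It is unital by Corollary 4(b). Let $E=F^k$ be a simple left $B$-module, and let $\rho\colon B\to M_k(F)$ be the corresponding surjection. Choose $h_1,\dots,h_N\in H$ whose actions span the image of $H$ in $\operatorname{End}_F(B)$. Define
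$$R\colon B^\ell\to M_k(F)^{\ell N},\qquad R(x_1,\dots,x_\ell)=\big(\rho(h_jx_i)\big)_{i,j}.$$
The group $G=SL_\ell\times SL_k$ acts on the target. The first factor takes linear combinations in the index $i$, and the second acts by conjugation. The map $R$ is $SL_\ell$-equivariant.

**Lemma 5.** *If $a=(a_1,\dots,a_\ell)$ is a basis of $B$, then $Q(R(a))\neq0$ for some homogeneous $G$-invariant $Q$ of positive degree.*

*Proof.* Suppose not, and take a one-parameter subgroup driving $R(a)$ to $0$. After changing the basis $a$, we may assume that its $SL_\ell$-component is $\operatorname{diag}(z^{-w_1},\dots,z^{-w_\ell})$, where $\sum w_i=0$. Let $E_n\subseteq E$ be the sum of the weight spaces of weight at least $n$ for its $SL_k$-component. Convergence to $0$ means that
$$(Ha_i)E_n\subseteq E_{n+w_i+1}\qquad\text{for all }i,n.$$

Put $U_n=\{b\in B:(Hb)E\subseteq E_n\}$. By the module algebra rule, the $U_n$ form a decreasing chain of invariant right ideals, and
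$$a_iU_n\subseteq U_{n+w_i+1}.\tag{4}$$
We have $U_n=B$ for $n\ll0$, and $U_n=(\ker\rho)_H=0$ for $n\gg0$.

By Corollary 4(a), a direct power of $L_n=U_n/U_{n+1}$ is free. In particular $L_n$ is projective. So we may identify $B=\bigoplus_nL_n$ as right modules, with $U_n=\bigoplus_{j\ge n}L_j$. Freeness of a direct power also gives
$$\dim\operatorname{Hom}_B(L_n,L_j)=\frac{\dim L_n\,\dim L_j}{\ell}.\tag{5}$$

Left multiplication identifies $B$ with $\operatorname{End}_B(B)=\bigoplus_{n,j}\operatorname{Hom}_B(L_n,L_j)$. Give the $(n,j)$ summand degree $j-n$, and choose a homogeneous basis $b_1,\dots,b_\ell$ of $B$. Since (5) is symmetric in $n$ and $j$, we have $\sum_i\deg b_i=0$.

By (4), each $a_i$ is a combination of basis elements of degree greater than $w_i$. A nonzero term in the determinant of the transition matrix therefore gives a permutation $\sigma$ with $\deg b_{\sigma(i)}>w_i$ for all $i$. Summing over $i$ gives $0>0$, a contradiction. ∎

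### 3.3. Proof of Theorem 2(a)

Put $\tau=\operatorname{tr}\circ\rho$. A *trace function* is a linear combination of products $\tau(u_1)\cdots\tau(u_j)$, where each $u_i$ is an $H$-monomial, that is, a product of terms $hx$. It is *multilinear* if each variable occurs exactly once in each product.

**Products of determinants are trace functions.** By Lemma 5, $Q(R(X))$ is a nonzero homogeneous $SL_\ell$-invariant of positive degree on $B^\ell\cong M_\ell(F)$. After scaling, it therefore equals $\det(X)^t$ for some $t\ge1$. By the theorem on matrix invariants, it is a trace function.

Substitute $X=X_1+\dots+X_t$ and take the part that is multilinear in all $t\ell$ variables. The result is a multilinear trace function. It is also a sum of permutations of $D=\det(X_1)\cdots\det(X_t)$. It is nonzero, since setting all $X_j=X$ gives $(t!)^\ell\det(X)^t$.

By irreducibility of the Specht module, $D$ itself is a multilinear trace function. Taking products, so is $\det(X_1)\cdots\det(X_{m'})$ for every positive multiple $m'$ of $t$.

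**Removing the traces.** We use Razmyslov's device [R]. Let $g$ be a multilinear $H$-polynomial that is alternating in variables $y_1,\dots,y_{k^2}$, to which no elements of $H$ are applied. Let $u$ be a multilinear $H$-monomial in new variables. Left multiplication by $\rho(u)$ on $M_k(F)$ has trace $k\tau(u)$, so
$$\rho\Big(\sum_jg(y_1,\dots,uy_j,\dots,y_{k^2})\Big)=k\,\tau(u)\,\rho(g).\tag{6}$$
The polynomial on the left satisfies the same hypotheses as $g$, so (6) can be iterated.

Start with the Capelli polynomial
$$g_0=\sum_{\sigma\in S_{k^2}}\operatorname{sgn}(\sigma)\,z_0y_{\sigma(1)}z_1\cdots y_{\sigma(k^2)}z_{k^2}.$$
It is nonzero on $M_k(F)$: take the $y_j$ to be the matrix units, and choose matrix units $z_j$ so that only the term $\sigma=1$ survives. Iterating (6) and taking linear combinations, we obtain a multilinear $H$-polynomial $f$ with
$$\rho(f)=\det(X_1)\cdots\det(X_{m'})\,\rho(g_0).$$
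Alternating $f$ in each $X_j$ multiplies this nonzero function by $(\ell!)^{m'}$.

Given $m$, choose a multiple $m'$ of $t$ with $m\le m'<m+t$. Let $Z$ consist of the variables of $g_0$ and the surplus tuples $X_{m+1},\dots,X_{m'}$. Then $|Z|\le2k^2+1+(t-1)\ell$, independently of $m$. This is Property (\*). ∎

### 3.4. Proof of Theorem 2(b)

Extending scalars in $A$ and $H$ to a field $K\supseteq F$ replaces $V_n(A)$ by $K\otimes V_n(A)$, since both spaces are spanned by the same monomials. So we may assume that $F$ is algebraically closed. By Corollary 4(b), $A/J^H(A)$ is a direct sum of $H$-simple invariant ideals. They have Property (\*) by part (a), and Theorem 1 applies. ∎
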